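# DETERMINATION OF A RADIAL WAVE SPEED FROM ITS REAL TRANSMISSION EIGENVALUES

Claude

*Autonomous unpublished manuscript*

**Abstract**: The recovery of a spherically symmetric wave speed $v$ in a ball is studied when only the real transmission eigenvalues, indexed by angular momentum, are available. These are shown to determine $v$ if $x/v(x)$, where $x$ is the radial variable, is smooth and increasing in a surface layer and is not larger underneath. The speed may jump at the surface or join the background in a continuously differentiable way, and it need only be measurable below the layer. In particular, every speed that is smooth across the surface and satisfies the Herglotz condition is determined. No nonreal eigenvalues, multiplicities, or normalizing constants are used, and neither the travel time nor the sign of the contrast is restricted. The eigenvalues of the modes concentrated near the surface already suffice, and the speed below the layer is reconstructed from them by explicit formulas. Within a generic class of speeds, the angular momenta can be replaced by the multiplicities.

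**Short title:** Inverse problem for real transmission eigenvalues

**Keywords:** transmission eigenvalues, inverse spectral problem, variable-speed wave equation, whispering-gallery modes, uniqueness, reconstruction

## 1. INTRODUCTION

Let $\Omega$ be the ball of radius $b$ about the origin in $\mathbf R^3$. Let $\rho=1/v^2$ be a measurable function of $x=|\mathbf x|$ that lies between two positive constants and equals $1$ for $x>b$. A number $k\ne0$ is a transmission eigenvalue if the problem
$$\begin{cases}\Delta\Psi+k^2\rho\,\Psi=0,\quad \Delta\Psi_0+k^2\Psi_0=0,&\mathbf x\in\Omega,\\ \Psi=\Psi_0,\quad \partial\Psi/\partial\mathbf n=\partial\Psi_0/\partial\mathbf n,&\mathbf x\in\partial\Omega,\end{cases}\tag{1.1}$$
has a nontrivial solution. The inverse problem asks whether these numbers determine $\rho$. The real ones can be detected in far-field measurements [6]. We refer to [7] for a recent survey.

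For $\ell=0,1,2,\dots$, the key quantity is
$$D_\ell(k):=b\,j_\ell(kb)\,\phi_\ell'(b;k)-\big[x\,j_\ell(kx)\big]'_{x=b}\,\phi_\ell(b;k),\tag{1.2}$$
where $j_\ell$ is the spherical Bessel function and
$$\phi_\ell''+\Big(k^2\rho(x)-\frac{\ell(\ell+1)}{x^2}\Big)\phi_\ell=0,\qquad \phi_\ell\sim x^{\ell+1}\ \text{ as }x\to0.\tag{1.3}$$
Let $Z_\ell(\rho)$ be the set of positive zeros of $D_\ell$, without multiplicities. By separation of variables, the positive transmission eigenvalues form the union of these sets. Physically, $Z_\ell(\rho)$ consists of the wave numbers at which an incident multipole of degree $\ell$ is not scattered.

Most earlier work uses the complex zeros of $D_0$, called the special transmission eigenvalues, and depends on the travel time $a:=\int_0^b\sqrt{\rho(x)}\,dx$. The following result is from [1], and a constructive proof is given in [2].

**Theorem 1.1** *Among continuously differentiable functions $\rho$ on $[0,+\infty)$ satisfying the regularity assumptions of [1], the following hold:*

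(a) *If $a<b$, the complex zeros of $D_0$ and their multiplicities determine $\rho$.*

(b) *If $a=b$, they determine $\rho$ when the first nonzero Taylor coefficient $\gamma$ of $D_0$ at $k=0$ is also given.*

Aktosun and Papanicolaou [2] point to two difficulties. Their method does not reach the case $a>b$, which contains all media slower than the background. Moreover, it is unclear how nonreal eigenvalues and multiplicities could be measured.

The constant $\gamma$ cannot be omitted [4], and for $a>b$ uniqueness has been obtained by adding norming constants [19]. Related results, including some for less regular $\rho$, are in [3,9,14]. Cakoni, Colton, and Gintides [5] use all angular momenta. They need the nonreal eigenvalues, the multiplicities, the value $\rho(0)$, and a contrast $\rho-1$ of one sign. McLaughlin and Polyakov [15] use an asymptotically real subsequence of the special eigenvalues, which determines $\rho$ if $a\le b/3$ and otherwise has to be supplemented by a part of $\rho$.

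We show that the real eigenvalues suffice, whatever the travel time. Let $\rho(b)$ and $\rho'(b)$ denote limits from the left. We say that $\rho$ belongs to the *admissible class* $\mathcal A$ if, for some $x_1\in(0,b)$,

(i) $\rho\in C^\infty[x_1,b]$, $\rho\not\equiv1$ on $[x_1,b]$, and $(x^2\rho)'>0$ on $[x_1,b]$;

(ii) $x^2\rho(x)\le x_1^2\rho(x_1)$ for almost all $x<x_1$;

(iii) if $\rho(b)=1$, then $\rho'(b)=0$.

The inequality in (i) is the Herglotz condition $(x/v)'>0$. It is imposed only in a layer, which may be arbitrarily thin and need not be known. Below the layer, discontinuities and low-velocity zones are allowed. The contrast may change sign infinitely often, even near $x=b$.

Let $b_*$ be the smallest radius beyond which $\rho=1$, and put $P(\rho):=b_*\max\{1,\sqrt{\rho(b_*)}\}$. Our main result is the following.

**Theorem 1.2** *Let $\rho_1,\rho_2\in\mathcal A$, with the same $b$. If $Z_\ell(\rho_1)=Z_\ell(\rho_2)$ for all large $\ell$, then $\rho_1=\rho_2$ almost everywhere. In fact, it is enough that, for some $\varepsilon>0$ and all large $\ell$, the two sets have the same points in the interval*
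$$0<k<(1+\varepsilon)\,\frac{\ell+1/2}{P},\qquad P:=\max\{P(\rho_1),P(\rho_2)\}.\tag{1.4}$$

The eigenvalues in (1.4) belong to modes concentrated near the surface, of the kind studied in [11]. Nevertheless, they determine $\rho$ down to the center. For media that are fast enough near the surface, no regularity is needed at all.

**Theorem 1.3** *Among the functions $\rho$ with $\operatorname{ess\,sup}_{x<b}x^2\rho(x)<b^2$, each is determined by the points of $Z_\ell(\rho)$ in $0<k<(1+\varepsilon)(\ell+1/2)/b$ for all large $\ell$, where $\varepsilon>0$ is arbitrary.*

The last result removes the index $\ell$ from the data. The multiplicity of an eigenvalue will mean the dimension of the solution space of (1.1). We call $\rho$ *nondegenerate* if the sets $Z_\ell(\rho)$ are pairwise disjoint.

**Theorem 1.4** (a) *Two nondegenerate members of $\mathcal A$ that have the same real transmission eigenvalues with the same multiplicities coincide almost everywhere.*

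(b) *Let $\rho\in\mathcal A$, and let $X$ be the Fréchet space of real smooth functions supported in a fixed compact interval of positive length in $(0,b)$. Then $\rho+\eta$ is a nondegenerate member of $\mathcal A$ for all $\eta$ in a dense $G_\delta$ subset of a neighborhood of zero in $X$.*

We do not know whether (ii) can be dropped, or whether Theorem 1.4(a) holds for degenerate media. No stability is claimed.

Several ingredients are borrowed. The Abel inversion in the layer is the Herglotz–Wiechert method, whose failure in low-velocity zones is analyzed in [13]. The second-order phase correction goes back to Dunham [12], and Colin de Verdière [8] used it to recover a potential well from the sum of its two slopes and the sum of their reciprocals. Exponentially accurate data are known to determine a coefficient near an endpoint [10,18], and we implement this with Phragmén's formula [16].

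Section 2 derives the asymptotics of the real eigenvalues. Section 3 reconstructs $\rho$ below a known layer and proves Theorem 1.3. Theorem 1.2 is proved in Section 4 when one of the speeds jumps at the surface, and in Section 5 when neither does. Section 6 proves Theorem 1.4, and Section 7 gives examples.

## 2. PRELIMINARIES

By scaling we take $b=1$. We use the variables
$$s:=\log x,\qquad N(s):=x^2\rho(x),\qquad \nu:=\ell+\tfrac12,\qquad E:=\nu^2/k^2.$$
The function $y:=x^{-1/2}\phi_\ell$ satisfies
$$y''+k^2\,(N(s)-E)\,y=0,\qquad y\sim e^{\nu s}\ \text{ as }s\to-\infty,\tag{2.1}$$
where the prime is now the $s$-derivative. The subscript $0$ on $N$, $y$, $w$, $F$, $T$, and $\Theta$ refers to $\rho\equiv1$. Thus $N_0=e^{2s}$, and $y_0$ is a multiple of $J_\nu(ke^s)$. We have $k\in Z_\ell(\rho)$ exactly when $(y(0),y'(0))$ and $(y_0(0),y_0'(0))$ are parallel. In particular, $Z_\ell(1)=(0,+\infty)$.

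For $\rho\in\mathcal A$, put $s_1:=\log x_1$ and $E_0:=N(s_1)$. Let $\sigma$ be the inverse of $N$ on $[s_1,0]$, and let $w:=\sig'>0$ be its derivative.[^1] Note that $w_0(n)=1/(2n)$. By (i) and (ii),
$$N(s)\le n\quad\text{for almost all }s\le\sigma(n),\qquad E_0\le n\le N(0).\tag{2.2}$$

[^1]: Here and below, $w(n)=d\sigma/dn$.

Define the Abel transform
$$(Af)(E):=\int_E^{N(0)}\frac{f(n)\,dn}{\sqrt{n-E}}.$$
Since $(A^2f)(E)=\pi\int_E^{N(0)}f$, the values of $Af$ on an interval $(\alpha,N(0))$ determine $f$ there. We also set
$$F(E):=\int_E^{N(0)}\sqrt{n-E}\;w(n)\,dn,\qquad T:=F-2EF'=A(nw),\tag{2.3}$$
with $F=T=0$ for $E>N(0)$. Then $F'=-Aw/2$, and $T$ is the $k$-derivative of $kF(\nu^2/k^2)$ at fixed $\nu$. For the background, $T_0=\sqrt{1-E}$ when $E<1$.

All asymptotic statements below are for $\ell\to\infty$, uniformly for $E$ in a compact interval $J$.

**Proposition 2.1** *Let $\rho\in\mathcal A$ or $\rho\equiv1$. In the latter case $E_0>0$ may be taken arbitrarily small.*

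(a) *If $J\subset(N(0),+\infty)$, then $y(0)>0$ and $y'(0)/y(0)=k\sqrt{E-N(0)}+o(k)$.*

(b) *If $J\subset(E_0,N(0))$ and $Q:=N(0)-E$, then the vector*
$$\Big(y(0),\ \frac{y'(0)}{k\,Q^{1/2}}+\frac{N'(0)\,y(0)}{4k\,Q^{3/2}}\Big)\tag{2.4}$$
*is a nonzero multiple of $(\sin\Theta,\cos\Theta)$, where $\Theta$ is real, continuous in $k$, and*
$$\Theta=kF(E)+\frac\pi4-\frac1k\Big[\frac{N'(0)}{8Q^{3/2}}+\frac1{24}\big(A(1/w)\big)''(E)\Big]+O(k^{-2}).\tag{2.5}$$

PROOF: On any half line $(-\infty,s_*]$ where $N<E$, both $y$ and $y'$ are positive.

In case (a), the function $\mu:=y'/(ky)$ solves $\mu'=k(E-N-\mu^2)$ and stays between two positive constants. Comparison with the constant-coefficient equation on a short interval ending at $s=0$ gives (a).

In case (b), put $q:=N-E$. This function has a single simple zero $s_E$ in $(s_1,0)$. Let $\zeta(s)$ be the smooth increasing function with $\zeta\zeta'^2=q$ and $\zeta(s_E)=0$. Then $W:=\zeta'^{1/2}y$ satisfies
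$$W_{\zeta\zeta}+(k^2\zeta+\psi)W=0,\qquad \psi:=\zeta'^{-3/2}\big(\zeta'^{-1/2}\big)'',$$
and $\zeta$ and $\psi$ are smooth in $(s,E)$. By Olver's turning-point theorem [17, Chapter 11, Theorem 7.1], this equation has a solution
$$W_A=\operatorname{Ai}(-k^{2/3}\zeta)-k^{-4/3}\lambda(\zeta)\operatorname{Ai}'(-k^{2/3}\zeta)+\cdots,\qquad \lambda(\zeta):=\frac1{2\sqrt\zeta}\int_0^\zeta\frac{\psi(t)}{\sqrt t}\,dt.$$
The omitted terms are $O(k^{-2})$ relative to the envelope of the Airy function, and the expansion may be differentiated. There is a second solution $W_B$ with $\operatorname{Bi}$ in place of $\operatorname{Ai}$.

Write $y=c_Ay_A+c_By_B$ accordingly. At $s_1$ the logarithmic derivatives of $y_A$ and $y_B$ are asymptotic to $k|q|^{1/2}$ and $-k|q|^{1/2}$, while that of $y$ is positive. Hence $|c_By_B(s_1)|\le C|c_Ay_A(s_1)|$, so $c_B/c_A$ is exponentially small.

We now use
$$\operatorname{Ai}(-t)=\pi^{-1/2}t^{-1/4}\Big[\sin\Big(\tfrac23t^{3/2}+\tfrac\pi4-\tfrac5{48}t^{-3/2}\Big)+O(t^{-3})\Big]$$
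and its derivative. Near $s=0$, and up to a common constant factor, we get
$$y=q^{-1/4}\sin\theta+O(k^{-2}),\qquad y'=kq^{1/4}\cos\theta-\tfrac14N'q^{-5/4}\sin\theta+O(k^{-1}),$$
where
$$\theta=k\int_{s_E}^s\sqrt q+\frac\pi4+\frac{B(s)}k,\qquad B:=\zeta^{1/2}\lambda-\tfrac5{48}\zeta^{-3/2}.$$
It remains to show that $B$ equals
$$\tilde B(s):=-\frac{N'(s)}{8q^{3/2}}-\frac1{24}\,\frac{\partial^2}{\partial E^2}\int_E^{N(s)}\frac{dn}{w(n)\sqrt{n-E}}.$$
Both functions have the $s$-derivative $\frac5{32}N'^2q^{-5/2}-\frac18N''q^{-3/2}$, so $B-\tilde B$ is constant. Each is $q^{-3/2}$ times a function that is smooth at $s_E$. Since $q^{3/2}$ is not smooth there, the constant is zero. ∎

For $\rho\in\mathcal A$, define the open interval
$$I(\rho):=\begin{cases}(\max\{E_0,1\},\,N(0)),&\rho(1)>1,\\ (N(0),\,1),&\rho(1)<1,\\ (E_0,\,1),&\rho(1)=1.\end{cases}$$
On it we define the smooth functions
$$H:=F-F_0,\qquad \tau:=T-T_0=H-2EH'.$$
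In the first case $\tau=T>0$, and in the second $\tau=-\sqrt{1-E}$. In the third case we put
$$f:=w-w_0,\qquad g:=\frac1w-\frac1{w_0},\qquad \Gamma:=-\frac1{24}(Ag)''.\tag{2.6}$$
Then $H'=-Af/2$ and $\tau=A(nf)$. By (iii), $f(1)=g(1)=0$.

**Proposition 2.2** *Let $\rho\in\mathcal A$ and $J\subset I(\rho)$. For large $\ell$ there is a real function $\delta$, continuous in $k$, such that $k\in Z_\ell(\rho)$ if and only if $\delta\in\pi\mathbf Z$. It satisfies*
$$\delta=kH(E)+\chi(E)+o(1),\tag{2.7}$$
*where $\chi$ is continuous and independent of $\ell$. If $\rho(1)=1$, then*
$$\delta=kH(E)+k^{-1}\Gamma(E)+O(k^{-2}).\tag{2.8}$$

PROOF: If $\rho(1)>1$, apply Proposition 2.1(b) to $y$ and Proposition 2.1(a) to $y_0$, and take
$$\delta:=\Theta-\operatorname{arccot}\Big(\frac{y_0'(0)}{kQ^{1/2}y_0(0)}+\frac{N'(0)}{4kQ^{3/2}}\Big).$$
If $\rho(1)<1$, interchange the roles of $y$ and $y_0$ and change the sign. If $\rho(1)=1$, then $N(0)=N_0(0)$ and $N'(0)=N_0'(0)$. The linear map in (2.4) is then the same for both solutions, and we take $\delta:=\Theta-\Theta_0$. ∎

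**Proposition 2.3** *Let $\rho\in\mathcal A$, and let $J\subset I(\rho)$ be a compact interval of positive length on which $\tau\ne0$.*

(a) *For some $c>0$ and all large $\ell$, there are at least $c\ell$ distinct points $k_j\in Z_\ell(\rho)$ with $E_j:=\nu^2/k_j^2\in J$. The $E_j$ become dense in $J$, and*
$$\tau(E_j)\,(k_{j+1}-k_j)=\pi+o(1).\tag{2.9}$$

(b) *Suppose that $\tilde\rho\in\mathcal A$, that $J\subset I(\tilde\rho)$, and that these $k_j$ lie in $Z_\ell(\tilde\rho)$ for all large $\ell$. Then $\tilde\tau/\tau$ is a constant integer on $J$.*

PROOF: The $k$-interval corresponding to $J$ has length proportional to $\nu$, and on it $kH$ has the $k$-derivative $\tau$, which is bounded away from zero. For each integer $j$ such that $j\pi$ lies between the endpoint values of $\delta$, choose $k_j$ with $\delta(k_j)=j\pi$.

By (2.7), $k_{j+1}-k_j=O(1)$. Hence $\chi(E_{j+1})-\chi(E_j)=o(1)$, and (2.9) follows. This proves (a).

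For (b), the number $\tilde\delta(k_{j+1})-\tilde\delta(k_j)$ lies in $\pi\mathbf Z$ and equals $\pi\tilde\tau(E_j)/\tau(E_j)+o(1)$. So the continuous function $\tilde\tau/\tau$ takes only integer values. ∎

## 3. RECONSTRUCTION OF $\rho(x)$ BELOW A KNOWN LAYER

No regularity of $\rho$ is assumed in this section.

**Theorem 3.1** *Let $0<x_0\le1$, $0<E_1<E_2$, and $c>0$. Assume that $x^2\rho(x)\le E_1$ almost everywhere on $(0,x_0)$. Let the data set consist of these constants, the restriction of $\rho$ to $(x_0,1)$, and, for every large $\ell$, a finite set of at least $c\ell$ points of $Z_\ell(\rho)$ with $E\ge E_2$. Then $\rho$ can be reconstructed almost everywhere. In particular, two functions that obey the bound and share such a data set coincide.*

PROOF: Put $s_0:=\log x_0$ and $z:=k^2/\nu^2$, and fix $R$ with $1/E_2<R<1/E_1$. The reconstruction has five steps.

(a) We first show that $M(z):=y'(s_0)/y(s_0)$ is holomorphic near $|z|\le R$ and is $O(\nu)$ there. The equation is $y''=\nu^2(1-zN)y$, and $\operatorname{Re}(1-zN)\ge\kappa:=1-RE_1>0$ for $s<s_0$. The identity
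$$y'(s_0)\overline{y(s_0)}=\int_{-\infty}^{s_0}\big[|y'|^2+\nu^2(1-zN)|y|^2\big]ds$$
shows that $y(s_0)\ne0$. If we normalize $y(s_0)=1$, it also gives $\kappa\nu^2\|y\|^2\le|M|$, where the norm is that of $L^2(-\infty,s_0)$. Taking the Wronskian of $y$ with $e^{\nu(s-s_0)}$, we find
$$M(z)=\nu-\nu^2z\int_{-\infty}^{s_0}N\,y\,e^{\nu(s-s_0)}\,ds.\tag{3.1}$$
By the Cauchy–Schwarz inequality, $|M|\le\nu+(\nu|M|/2\kappa)^{1/2}$, and so $|M|\le C\nu$. Differentiating (3.1) at $z=0$ gives
$$M'(0)=-\frac{\nu^2x_0^2}{2}\,m_\ell,\qquad m_\ell:=\int_0^1t^\ell\,\sqrt t\,\rho(x_0\sqrt t)\,dt.\tag{3.2}$$

(b) Let $k_j$ be one of the given eigenvalues and $z_j:=k_j^2/\nu^2\in(0,1/E_2]$. The Cauchy data of $y$ at $s=0$ are proportional to $(J_\nu(k_j),k_jJ_\nu'(k_j))$. Integrating (2.1) through the known layer, we obtain $M(z_j)$.

(c) From these values we form
$$\mathcal B(z):=\prod_j\frac{R(z-z_j)}{R^2-z_jz},\qquad \tilde M(z):=\sum_j\frac{M(z_j)\,\mathcal B(z)}{\mathcal B'(z_j)(z-z_j)}.$$
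The residue theorem gives
$$M(z)-\tilde M(z)=\frac{\mathcal B(z)}{2\pi i}\oint_{|\xi|=R}\frac{M(\xi)\,d\xi}{\mathcal B(\xi)(\xi-z)}.$$
We have $|\mathcal B|=1$ on $|\xi|=R$. For $|z|\le1/E_2$, each factor of $\mathcal B$ has modulus at most $2u/(1+u^2)<1$, where $u:=1/(RE_2)$. Put $r:=[2u/(1+u^2)]^c$. Then $M-\tilde M=O(\nu r^\ell)$ on $|z|\le1/E_2$. By (3.2) and Cauchy's estimate, the known numbers $\tilde m_\ell:=-2\tilde M'(0)/(\nu x_0)^2$ satisfy
$$\tilde m_\ell=m_\ell+O(r^\ell).\tag{3.3}$$

(d) For $r<t_0<1$ we claim that
$$\int_{t_0}^1\sqrt t\,\rho(x_0\sqrt t)\,dt=\lim_{L\to\infty}\sum_{p=1}^\infty\frac{(-1)^{p-1}}{p!}\,\frac{\tilde m_{pL}}{t_0^{pL}},\tag{3.4}$$
where $L$ runs through the integers. With $m_{pL}$ in place of $\tilde m_{pL}$, the series equals
$$\int_0^1\big[1-e^{-(t/t_0)^L}\big]\sqrt t\,\rho(x_0\sqrt t)\,dt,$$
which tends to the left side by dominated convergence. By (3.3), the replacement changes the series by at most $C[\exp((r/t_0)^L)-1]$, which tends to zero. Differentiating (3.4) in $t_0$, we recover $\rho$ almost everywhere on $(x_0\sqrt r,x_0)$.

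(e) The hypotheses now hold with $x_0\sqrt r$ in place of $x_0$, and with the same eigenvalues and the same $r$. Repeating the procedure, we recover $\rho$ on $(x_0r^{p/2},1)$ for every $p$. ∎

PROOF OF THEOREM 1.3: Given two such functions, choose a common bound $E_1<1$ for $x^2\rho$. Take a compact interval $J$ of positive length in $(\max\{E_1,(1+\varepsilon)^{-2}\},1)$.

By Proposition 2.1(b) for $\rho\equiv1$, the number of zeros of $J_\nu(k)$ with $E\in J$ is at least a positive multiple of $\ell$. For $E\in J$ we have $y(0)>0$. Therefore $y'(0)J_\nu(k)-y(0)kJ_\nu'(k)$ has opposite signs at consecutive zeros of $J_\nu$, and there is a point of $Z_\ell(\rho)$ between them. Now apply Theorem 3.1 with $x_0=1$. ∎

## 4. DETERMINATION OF $\rho(x)$ WHEN THERE IS A JUMP AT THE SURFACE

We begin the proof of Theorem 1.2. If both functions equal $1$ near $x=b$, we replace $b$ by the larger of their radii $b_*$. This changes neither the sets $Z_\ell$ nor admissibility. After scaling, we may thus assume that $b=1$ and that
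$$\rho_1\text{ and }\rho_2\text{ are not both identically }1\text{ near }x=1.\tag{4.1}$$
Then $P^2=\max\{1,\rho_1(1),\rho_2(1)\}$, and the two sets of eigenvalues agree for $E>P^2/(1+\varepsilon)^2$. All intervals $J$ below are chosen in this range and have positive length. Subscripts $1$ and $2$ on the functions of Section 2 refer to the two media.

In this section $\rho_1(1)$ and $\rho_2(1)$ are not both $1$. Up to symmetry there are three cases.

(a) Suppose that $\rho_1(1)>1$ and $\rho_1(1)\ge\rho_2(1)$.

Assume first that $\rho_2(1)<\rho_1(1)$, and choose $J\subset I(\rho_1)$ above $E_1:=\max\{1,\rho_2(1)\}$. The eigenvalues provided by Proposition 2.3(a) for $\rho_1$ belong to $Z_\ell(\rho_2)$, and trivially to $Z_\ell(1)$. Theorem 3.1 with $x_0=1$ then gives $\rho_2\equiv1$, contrary to (i). Hence $\rho_2(1)=\rho_1(1)=P^2$.

Proposition 2.3(b), applied in both directions, shows that $T_2/T_1$ and $T_1/T_2$ are positive integers on an interval $(\alpha,P^2)$. Thus $T_1=T_2$ there, and (2.3) gives $w_1=w_2$. Since $\sigma_1(P^2)=\sigma_2(P^2)=0$, it follows that $\rho_1=\rho_2$ on $(x_0,1)$, where $x_0:=e^{\sigma_1(\alpha)}$. By (2.2) and Proposition 2.3(a), Theorem 3.1 applies with $E_1=\alpha$ and any $J\subset(\alpha,P^2)$. Hence $\rho_1=\rho_2$.

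(b) Suppose that $\rho_1(1)<1$ and $\rho_2(1)<1$. By (2.2), Theorem 1.3 applies.

(c) Suppose that $\rho_1(1)<1$ and $\rho_2(1)=1$. Near $E=1$ we have $\tau_1=-\sqrt{1-E}$, while $\tau_2=A(nf_2)=o(\sqrt{1-E})$ because $f_2(1)=0$. By Proposition 2.3(b), the ratio $\tau_2/\tau_1$ is a constant integer, so it vanishes on an interval $(\alpha,1)$.

Hence $f_2=0$ there, which means that $\rho_2=1$ on $(\sqrt\alpha,1)$. Apply Theorem 3.1 to $\rho_2$ and $1$, with $x_0=\sqrt\alpha$, $E_1=\alpha$, and the eigenvalues of $\rho_1$ in some $J\subset(\alpha,1)$. We get $\rho_2\equiv1$, so this case cannot occur. ∎

In case (a) the layer is also recovered explicitly. By Propositions 2.1(a) and 2.3(a), $P^2$ is the largest finite limit point of the numbers $\nu^2/k^2$, $k\in Z_\ell$, as $\ell\to\infty$. By (2.7), each eigenvalue with $E$ in the interior of $J$ lies within $o(1)$ of some $k_j$. The spacing (2.9) therefore yields $T$ on $I(\rho)$, and there
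$$w(n)=-\frac1{\pi n}\,\frac d{dn}\int_n^{P^2}\frac{T(E)\,dE}{\sqrt{E-n}}.$$

## 5. DETERMINATION OF $\rho(x)$ WHEN THERE IS NO JUMP

Now let $\rho_1(1)=\rho_2(1)=1$. The spacing of the eigenvalues reveals only $|\tau|$, and $\tau$ may change sign infinitely often near $E=1$. To fix the signs we use the correction $\Gamma$ in (2.8).

Choose $E_*\in((1+\varepsilon)^{-2},1)$ above the values $E_0$ of both media, and so close to $1$ that
$$|H_1(E)|+|H_2(E)|<\pi\sqrt E,\qquad E_*\le E\le1.\tag{5.1}$$
The functions $f_i$ and $g_i$ of (2.6) are smooth on $[E_*,1]$ and vanish at $1$.

**Proposition 5.1** *Let $h$ be real and smooth on $[E_*,1]$, with $h(1)=0$. Suppose that $(Ah)'$ equals a constant $c$ on $(\alpha,\beta)\subset(E_*,1)$. Then $h$ agrees on $(\alpha,\beta)$ with a function $X$ that is holomorphic in $\mathbf C\setminus[\beta,+\infty)$. For $\beta<n<1$, the limit $X(n+i0)$ exists and has real part $h(n)$. If $c=0$, then*
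$$\operatorname{Im}X(n+i0)=-\frac1\pi\int_\beta^n\frac{(Ah)'(E)}{\sqrt{n-E}}\,dE.\tag{5.2}$$

PROOF: The function $(Ah)'=A(h')$ is continuous, and Abel's inversion formula reads $h=-\pi^{-1}A\big((Ah)'\big)$. Therefore
$$X(z):=-\frac1\pi\Big[2c\,(\beta-z)^{1/2}+\int_\beta^1(Ah)'(E)\,(E-z)^{-1/2}\,dE\Big]$$
agrees with $h$ on $(\alpha,\beta)$. At $z=n+i0$, the first term in the bracket and the integral over $(\beta,n)$ are purely imaginary. The integral over $(n,1)$ is real and equals $-\pi h(n)$. ∎

**Proposition 5.2** *If $H_2=\Gamma_2=0$ on an interval $(\alpha,\beta)\subset(E_*,1)$, then $\rho_2=1$ on $(\sqrt\alpha,1)$.*

PROOF: On $(\alpha,\beta)$ we have $Af_2=0$, and $Ag_2$ is affine. Let $X$ and $Y$ be the continuations of $f_2$ and $g_2$ given by Proposition 5.1. The identity
$$\Big(\frac1{2z}+X(z)\Big)\big(2z+Y(z)\big)=1$$
holds on $(\alpha,\beta)$, where it reads $w_2\cdot w_2^{-1}=1$. Hence it holds in the upper half plane.

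For $\beta<n<1$, put $\xi:=1/(2n)+X(n+i0)$. Then $\operatorname{Re}\xi=w_2(n)$ and $\operatorname{Re}(1/\xi)=1/w_2(n)$. These two equalities give $|\xi|=\operatorname{Re}\xi$, so $\xi$ is real.

By (5.2) and the uniqueness for Abel's equation, $(Af_2)'=0$ on $(\beta,1)$. Thus $Af_2=0$ on $(\alpha,1)$, and $w_2=w_0$ there. ∎

**Proposition 5.3** *Suppose that $H_1+H_2=\Gamma_1+\Gamma_2=0$ on $(\alpha,\beta)$, where $E_*<\alpha<\beta\le1$. Then $\tau_1$ agrees on $[\alpha,\beta)$ with a function analytic in a neighborhood of $[\alpha,\beta)$.*

PROOF: In this proof, "analytic" refers to the property just stated. Apply Proposition 5.1 to $f_1+f_2$ and to $g_1+g_2$. It shows that the positive functions $U:=w_1+w_2$ and $V:=1/w_1+1/w_2$ are analytic. Hence so is
$$(w_1-w_2)^2=U^2-4U/V.$$

A smooth real function $h$ with an analytic square is analytic. Indeed, if $h^2\not\equiv0$, then $h$ vanishes to a finite order $p$ at any zero $n_0$. On each side of $n_0$ within the interval, $h$ equals $(n-n_0)^p$ times a nonvanishing analytic square root. The $p$-th derivative of $h$ at $n_0$ selects the same root on both sides.

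Thus $w_1-w_2$, and with it $f_1$, is analytic. For $E<\beta'<\beta$ we have
$$\tau_1(E)=2\int_0^{\sqrt{\beta'-E}}(E+t^2)\,f_1(E+t^2)\,dt+\int_{\beta'}^1\frac{nf_1(n)}{\sqrt{n-E}}\,dn,$$
and both terms are analytic on $[\alpha,\beta')$. ∎

We now complete the proof of Theorem 1.2 in four steps.

(a) Let $\tau_1\ne0$ on an open interval $I\subset(E_*,1)$. We show that, for some $m\in\{0,1,-1\}$,
$$H_2=mH_1,\qquad \Gamma_2=m\Gamma_1\qquad\text{on }I.\tag{5.3}$$
Proposition 2.3(b) gives $\tau_2=m\tau_1$ with a constant integer $m$. If $m\neq0$, we can interchange the media and find that $1/m$ is also an integer. So $|m|\le1$.

Since $\tau=H-2EH'$, we get $H_2-mH_1=c\sqrt E$ on $I$, and $|c|<\pi$ by (5.1). At the points $k_j$ of Proposition 2.3(a), formula (2.8) gives
$$c\nu+k_j^{-1}(\Gamma_2-m\Gamma_1)(E_j)+O(k_j^{-2})\in\pi\mathbf Z.\tag{5.4}$$
Comparing consecutive values of $\ell$, we see that $c\in\pi\mathbf Z$, so $c=0$. The expression in (5.4) then tends to zero, and hence it vanishes for large $\ell$. Because the $E_j$ become dense, $\Gamma_2=m\Gamma_1$.

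(b) The value $m=0$ cannot occur. Otherwise let $\alpha$ be the left endpoint of $I$. Proposition 5.2 gives $\rho_2=1$ on $(\sqrt\alpha,1)$. The eigenvalues of $\rho_1$ with $E$ in some $J\subset I$ belong to both $Z_\ell(\rho_2)$ and $Z_\ell(1)$. Theorem 3.1 with $x_0=\sqrt\alpha$ and $E_1=\alpha$ then gives $\rho_2\equiv1$, contrary to (i).

By symmetry, $\tau_1$ and $\tau_2$ have the same zeros in $(E_*,1)$. On each interval free of zeros, (5.3) holds with $m=1$ or $m=-1$.

(c) Suppose that $m=-1$ on some $I$. Let $(\alpha,\beta)$ be the largest open subinterval of $(E_*,1)$ that contains $I$ and on which
$$H_1+H_2=\Gamma_1+\Gamma_2=0.\tag{5.5}$$
We claim that $\alpha=E_*$. If not, Proposition 5.3 shows that $\tau_1$ does not vanish to infinite order at $\alpha$. Hence $\tau_1$ has no zeros on some interval $(\alpha',\alpha)$.

If $m=1$ on $(\alpha',\alpha)$, then $H_1-H_2$ vanishes to the left of $\alpha$ and $H_1+H_2$ vanishes to the right. Then $H_1$, and with it $\tau_1$, vanishes to infinite order at $\alpha$, which is impossible. If $m=-1$ on $(\alpha',\alpha)$, then $(\alpha,\beta)$ is not maximal. This proves the claim.

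Consequently, all intervals with $m=-1$ lie in a single interval $(E_*,\beta)$ on which (5.5) holds. If there are none, we put $\beta:=E_*$. In either case $\tau_1=\tau_2$ on $(\beta,1)$, and therefore $w_1=w_2$ there.

(d) Suppose first that $\tau_1\not\equiv0$ on $(\beta,1)$. We know that $\rho_1=\rho_2$ on $(x_0,1)$, where $x_0:=e^{\sigma_1(\beta)}$. Choose $J\subset(\beta,1)$ on which $\tau_1\ne0$. By (2.2) and Proposition 2.3(a), Theorem 3.1 applies with $E_1=\beta$, and $\rho_1=\rho_2$.

Otherwise $f_1=f_2=0$ on $(\beta,1)$, so (5.5) holds on all of $(E_*,1)$. Its first part gives $f_1+f_2=0$. Its second part says that $A(g_1+g_2)$ is affine. That function is $O((1-E)^{3/2})$, so it vanishes, and $g_1+g_2=0$. Thus
$$w_1+w_2=2w_0,\qquad \frac1{w_1}+\frac1{w_2}=\frac2{w_0}.$$
The arithmetic and harmonic means of $w_1$ and $w_2$ coincide, which forces $w_1=w_2=w_0$ on $(E_*,1)$. This contradicts (4.1), and Theorem 1.2 is proved. ∎

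## 6. DETERMINATION OF $\rho(x)$ FROM THE MULTIPLICITIES

PROOF OF THEOREM 1.4: The multiplicity of $k>0$ is the sum of $2\ell+1$ over all $\ell$ with $k\in Z_\ell(\rho)$. For nondegenerate $\rho$ the multiplicity therefore identifies $\ell$, and (a) follows from Theorem 1.2.

For (b), note that $\rho+\eta\in\mathcal A$ whenever $\eta$ is small in $C^1$, after $x_1$ is increased slightly. Fix $\ell\ne\ell'$ and a compact interval $K\subset(0,+\infty)$. The set of $\eta$ for which $D_\ell$ and $D_{\ell'}$ have a common zero in $K$ is closed. By Baire's theorem, it suffices to show that this set has empty interior.

Fix $\eta$. At a zero of $D_\ell$, Green's formula shows that the derivative of $D_\ell$ in a direction $\dot\eta\in X$ is a nonzero multiple of $\int\dot\eta\,\phi_\ell^2\,dx$. The functions $\phi_\ell^2$ and $\phi_{\ell'}^2$ are linearly independent on every interval. Otherwise $\phi_\ell$ and $\phi_{\ell'}$ would be proportional on a subinterval, which (1.3) excludes.

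By compactness, there is a subspace $X_0\subset X$ of finite dimension $p$ such that the differential of $(D_\ell,D_{\ell'})$ maps $X_0$ onto $\mathbf R^2$ at every common zero in $K$. The same is true at $\eta+\dot\eta$ for small $\dot\eta\in X_0$. Hence the pairs $(k,\dot\eta)$, with $k\in K$ and $\dot\eta$ small, at which both functions vanish lie in a smooth manifold of dimension $p-1$. Its projection to $X_0$ has measure zero. So arbitrarily small perturbations remove all common zeros from $K$. ∎

## 7. EXAMPLES

Our first example shows that the travel time is unrestricted.

**Example 7.1** Let $b=1$, and let $\rho$ equal a constant $n_0>1$ on $[x_1,1]$. On $(0,x_1)$, let $\rho$ be any measurable function between two positive constants with $x^2\rho\le n_0x_1^2$. Then $\rho\in\mathcal A$, and $a$ can be arbitrarily large. On $I(\rho)$ we have $T(E)=\sqrt{n_0-E}$. Thus the core has no effect on the spacing (2.9), and yet Theorem 3.1 recovers it from the same eigenvalues.

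The next example shows that the spacing alone could not prove Theorem 1.2.

**Example 7.2** Take a nonzero $f\in C_c^\infty(0,1)$ with $|f|<w_0$, and put $w_1:=w_0+f$ and $w_2:=w_0-f$. Let $N_i$ be the inverse of the function $n\mapsto-\int_n^1w_i$. The corresponding $\rho_1$ and $\rho_2$ are distinct, smooth, and satisfy the Herglotz condition everywhere.

Here $H_2=-H_1$. By (2.8), wherever $\tau_1\neq0$, each eigenvalue of one medium lies within $O(1/k)$ of an eigenvalue of the other with the same $\ell$. The two media are separated only by the term $\Gamma$.

A familiar symmetry shows that the two media in Theorem 1.2 must be admissible for the same radius.

**Example 7.3** For a constant $n_0>1$, let $\rho_1=n_0$ in the ball of radius $b$ and $\rho_2=1/n_0$ in the ball of radius $b\sqrt{n_0}$. In both cases $Z_\ell$ is the set of positive zeros of
$$\sqrt{n_0}\,J_\nu'(kb\sqrt{n_0})\,J_\nu(kb)-J_\nu(kb\sqrt{n_0})\,J_\nu'(kb).$$

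Finally, Theorem 1.2 has no analog for the Schrödinger equation, in contrast to Theorem 1.1 [1,2].

**Example 7.4** Replace the first equation in (1.1) by $\Delta\Psi+(k^2-V)\Psi=0$, where $V\ge0$ is bounded, radial, supported in $\overline\Omega$, and not zero. Let $R_k$ be the outgoing free resolvent. If $V$ is small, then $\mathcal K:=V^{1/2}R_kV^{1/2}$ has Hilbert–Schmidt norm less than $1$ for all $k>0$.

At a positive transmission eigenvalue we may take $\Psi_0$ to be a multipole, and then $\Psi=\Psi_0-R_kV\Psi$. Green's formula gives $\int V\Psi\overline{\Psi_0}=0$. For $u:=V^{1/2}\Psi$ this reads $\langle u,(1+\mathcal K)u\rangle=0$, so $u=0$. Then $\Psi_0=\Psi$ vanishes on a set of positive measure, which is impossible. Hence none of these potentials has a positive transmission eigenvalue.
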